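\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cgk}{C_{GK}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title[Nonlocal convection diffusion without maximum principle]{Long-time behavior and blow-up for a nonlocal convection diffusion equation without maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlocal viscous Burgers equation of Du, Kamm, Lehoucq and Parks for arbitrary kernels with finite second moments. If the initial datum is small in $L^\infty(\rr)$, with a threshold independent of its $L^1(\rr)$-norm, the solution is global and approaches the source-type solution of the viscous Burgers equation in $L^p(\rr)$ for all $1\le p\le\infty$. This removes from a theorem of Ignat and Ignat the assumption that the diffusion kernel dominates the convection kernel. Under further moment conditions we obtain the optimal rate of convergence. We also show that smallness cannot be dropped: for an $L^1$-dense set of pairs of kernels, all satisfying the domination condition, there are solutions that blow up in finite time.
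\end{abstract}

\maketitle

{\textit{Mathematics Subject Classification 2020}:} 35B40, 35B44, 45K05, 45M05.

{\textit{Key words}:} nonlocal diffusion, nonlocal convection, asymptotic behavior, blow-up

\section{Introduction}

This paper is devoted to the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{array}{rl}
u_t(t,x)&=\displaystyle\int_\rr K(x-y)(u(t,y)-u(t,x))dy\\[8pt]
&\qquad\displaystyle+\int_\rr G(x-y)\Big(\frac{u(t,y)+u(t,x)}2\Big)^2dy,\quad t>0,\ x\in\rr,\\[10pt]
u(0)&=\varphi\in L^1(\rr)\cap L^\infty(\rr),
\end{array}
\right.
\end{equation}
a peridynamic version of the viscous Burgers equation introduced in \cite{DKLP}. Our only standing assumption on the kernels is
\begin{equation}\label{H}
K,G\in L^1(\rr,1+x^2),\qquad K\ge0\ \text{is even and has mass one},\qquad G\ \text{is odd}.
\end{equation}

The closest earlier work is that of L.~I.~Ignat and T.~I.~Ignat \cite{II}. In addition to \eqref{H} they assume that $K$ is positive near the origin and that
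\begin{equation}\label{dom}
|G|\le\cgk K\quad\text{in }\rr.
\end{equation}
For $\|\varphi\|_{L^\infty(\rr)}\le1/(2\cgk)$ they prove convergence to a self-similar Burgers profile in $L^p(\rr)$, $1\le p<\infty$, without a rate. They ask whether solutions can blow up when either \eqref{dom} or the smallness condition is removed. We know of no later progress on these questions. The related models in \cite{IR,IIS,DHL} have a monotone structure and satisfy a maximum principle.

Condition \eqref{dom} is exactly what gives a maximum principle for small solutions of \eqref{eq}. Indeed, the equation can be written as
\[
u_t(x)=\int_\rr\Big(K(z)+G(z)\frac{3u(x)+u(x-z)}4\Big)(u(x-z)-u(x))dz.
\]
Suppose that \eqref{dom} fails for every constant. Then for any $M>0$ there is a compact set $E\not\ni0$ of positive measure on which $K+\frac34MG<0$. For large $R$, the solution with datum $M\mathbf 1_{[-R,R]\setminus(-E)}$ immediately exceeds $M$ near the origin. Our first result shows that such overshoots do not accumulate, however large the $L^1(\rr)$-norm of the datum is.

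\begin{theorem}\label{global}
Assume \eqref{H}. There are positive constants $\eps_0$ and $C_*$, depending only on $K$ and $G$, such that for any $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ with $\|\varphi\|_{L^\infty(\rr)}\le\eps_0$ problem \eqref{eq} has a unique solution $u\in C^1([0,\infty),L^1(\rr)\cap L^\infty(\rr))$, and
\begin{equation}\label{bounds}
\|u(t)\|_{L^\infty(\rr)}\le C_*\|\varphi\|_{L^\infty(\rr)},\qquad \|u(t)\|_{L^1(\rr)}\le\frac32\|\varphi\|_{L^1(\rr)},\qquad\forall\,t\ge0.
\end{equation}
If \eqref{dom} holds one can take $\eps_0=1/\cgk$, here and in the next two theorems.
\end{theorem}

The equation does not regularize, so we describe the decay by means of the differences $D_zu=u(\cdot+z)-u$.

\begin{theorem}\label{decay}
Under the assumptions of Theorem \ref{global}, for any $1\le p\le\infty$ and any integer $n\ge0$ there is a constant $C=C(n,p,K,G,\varphi)$ such that
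\begin{equation}\label{decay.n}
\|D_z^nu(t)\|_{L^p(\rr)}\le C(1+|z|)^n(1+t)^{-\frac12(1-\frac1p)-\frac n2},\qquad\forall\,t\ge0,\ z\in\rr.
\end{equation}
\end{theorem}

The asymptotic profile is determined by the numbers
\[
A=\frac12\int_\rr K(z)z^2dz,\qquad B=\int_\rr G(z)z\,dz,\qquad m=\int_\rr\varphi(x)dx.
\]
It is the self-similar solution $U$ of
\[
U_t=AU_{xx}-\frac B2(U^2)_x,\qquad U(0)=m\delta_0,
\]
see \cite{EZ}. With $h_t(x)=(4\pi At)^{-1/2}e^{-x^2/(4At)}$, the Hopf--Cole formula reads
\begin{equation}\label{profile}
U(t,x)=\frac{\tilde m\,h_t(x)}{1-\beta\tilde m\int_{-\infty}^xh_t},\qquad\beta=\frac B{2A},\qquad\tilde m=\int_0^me^{-\beta s}ds.
\end{equation}
We can now state our main result.

\begin{theorem}\label{asimp}
Assume \eqref{H}, and let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ satisfy $\|\varphi\|_{L^\infty(\rr)}\le\eps_0$. Then
\begin{equation}\label{lim}
\lim_{t\to\infty}t^{\frac12(1-\frac1p)}\|u(t)-U(t)\|_{L^p(\rr)}=0,\qquad1\le p\le\infty.
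\end{equation}
If in addition $K\in L^1(\rr,|x|^3)$ and $\varphi\in L^1(\rr,|x|)$, then
\begin{equation}\label{rate}
t^{\frac12(1-\frac1p)}\|u(t)-U(t)\|_{L^p(\rr)}\le Ct^{-1/2},\qquad t\ge1,\quad1\le p\le\infty.
\end{equation}
\end{theorem}

Thus neither \eqref{dom} nor the positivity of $K$ near the origin is needed; the two kernels may even have disjoint supports. For the kernels treated in \cite{II}, the admissible size of the data is doubled, and the case $p=\infty$ and the rate are new. The rate is optimal when $m\ne0$. In fact $t^{1-\frac1{2p}}\|U(t,\cdot-a)-U(t)\|_{L^p(\rr)}\to|a|\,\|U_x(1)\|_{L^p(\rr)}$, so the left hand side of \eqref{rate} is $o(t^{-1/2})$ for at most one translate of $\varphi$.

The remaining assumption, smallness, cannot be removed even under \eqref{dom}.

\begin{theorem}\label{blowup}
Let $(K_0,G_0)$ satisfy \eqref{H} and let $\eps>0$. There exist smooth kernels $K>0$ and $G$ satisfying \eqref{H}, \eqref{dom} and
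$\|K-K_0\|_{L^1(\rr)}+\|G-G_0\|_{L^1(\rr)}<\eps$,
and a smooth function $0\ne\phi\in L^1(\rr)\cap L^\infty(\rr)$, such that for every $\sigma>0$ the solution of \eqref{eq} with $\varphi=\sigma\phi$ is
\begin{equation}\label{explicit}
u(t,x)=\frac{\sigma\,\phi(x)}{\sigma-(\sigma-1)e^t}.
\end{equation}
It is stationary for $\sigma=1$, and for $\sigma>1$ it blows up at time $\log\frac\sigma{\sigma-1}$.
\end{theorem}

Let us describe the proofs and the origin of the ideas. The main difficulty is the first bound in \eqref{bounds}. For solutions of size $M$, a perturbative argument in scale-invariant norms, in the spirit of \cite{KL}, reaches times of order $(BM)^{-2}$. Beyond that time shocks form, and we work with an energy inequality instead of a comparison principle. For the inviscid Burgers equation a single entropy is known to select the right solution \cite{Panov,DOW}, and Lamy and Otto \cite{LO} made this quantitative at the level of the Hamilton--Jacobi equation. Lemma \ref{hopflax} is a variant of their estimate. It rests on the same quartic cancellation, which we obtain here with an exponential weight. Iterating it over dyadic times controls the averages of $u$ on long intervals. The strong maximum principle for the limit equation then turns this into a pointwise bound.

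The $L^2(\rr)$-decay uses Schonbek's Fourier splitting \cite{Sch}, as in \cite{IR,II}. For Theorem \ref{asimp} we replace the compactness method of \cite{II} by a Hopf--Cole transformation of the perturbed equation. This device was used for the KdV--Burgers and BBM--Burgers equations in \cite{ABS}; see \cite{Karch,KR} for the asymptotics of the former. Theorem \ref{blowup} is modelled on the instabilities of centered difference schemes found by Phillips \cite{Ph} and Fornberg \cite{Fo}, in which a few periodic modes resonate. The new point is to make such a solution integrable.

The kernels in Theorem \ref{blowup} are constructed together with $\phi$. They have $B=0$, and $\phi$ changes sign. We do not decide whether blow-up occurs for a prescribed pair, such as $K=e^{-|x|}/2$ and $G=K'$, or for nonnegative data.

Theorems \ref{global} and \ref{decay} are proved in Section \ref{well}, Theorem \ref{asimp} in Section \ref{expansion} and Theorem \ref{blowup} in Section \ref{large}.

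\section{Global existence and decay of the solutions}\label{well}

We write $\|\cdot\|_p$ for the $L^p(\rr)$-norm, $\jb z=1+|z|$, $\sigma_p=\frac12(1-\frac1p)$ and $\hat f(\xi)=\int f e^{-ix\xi}dx$. Equation \eqref{eq} is
\[
u_t=K*u-u+Q(u),\qquad Q(u)=\tfrac14G*u^2+\tfrac12u\,(G*u).
\]
The map $Q$ is bounded and quadratic on $L^1(\rr)\cap L^\infty(\rr)$, and $\|Q(u)\|_p\le\|G\|_1\|u\|_\infty\|u\|_p$. Hence there is a unique maximal solution $u\in C^1([0,T_{max}),L^1(\rr)\cap L^\infty(\rr))$. It depends continuously on $\varphi$, and it is global if $\|u(t)\|_\infty$ stays bounded.

By \eqref{H} and the Riemann--Lebesgue lemma, $1-\hat K(\xi)\ge c\min\{1,\xi^2\}$. Plancherel's identity then gives
\begin{equation}\label{coercive}
\|D_zf\|_2^2\le C\jb z^2\cE(f),\qquad\text{where }\ \cE(f)=\int_\rr K(s)\|D_sf\|_2^2\,ds.
\end{equation}

Next we put the equation in conservative form. The even functions
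\[
k(x)=\int_{|x|}^\infty(z-|x|)K(z)dz,\qquad\Gamma(x)=\int_{|x|}^\infty G(z)dz
\]
satisfy $k''=K-\delta_0$, $\int k=A$, $\int\Gamma=B$ and $\Gamma\in L^1(\rr,\jb x)$. For a symmetric polynomial $q(a,b)$ set
\[
F_q[u](x)=\int_0^\infty G(z)\int_0^zq\big(u(x+s),u(x+s-z)\big)ds\,dz.
\]
Since $G$ is odd, $-\partial_xF_q[u]=\int_\rr G(z)q(u(x),u(x-z))dz$. We write $F$, $F_0$, $F_1$ for the fluxes associated with
\[
q=\frac{(a+b)^2}4,\qquad q_0=-\frac{(a-b)^2}4,\qquad q_1=\frac{(a+b)^3}8-\frac{a^3+b^3}6.
\]
Then $Q(u)=-\partial_xF[u]$ and, since $q=\frac12(a^2+b^2)+q_0$,
\begin{equation}\label{cons}
u_t+\big(F[u]-k'*u\big)_x=0,\qquad F[u]=\tfrac12\Gamma*u^2+F_0[u].
\end{equation}
The identities $a(b-a)=\frac12(b^2-a^2)-\frac12(a-b)^2$ and $aq=q_1+\frac13a^3-\frac1{24}(a-b)^3$ give the local energy balance
\begin{equation}\label{balance}
uu_t+\big(F_1[u]-\tfrac12k'*u^2\big)_x=-\frac12\int_\rr K(z)(D_zu)^2dz-\frac1{24}\int_\rr G(z)(D_zu)^3dz.
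\end{equation}

Finally, let $S(t)$ be the semigroup generated by $f\mapsto K*f-f$; it is a contraction on each $L^p(\rr)$. As in \cite{CCR,IR}, we split it into a smooth part and an exponentially small one. Fix an even Schwartz function $J$ such that $\hat J$ is real, equals one on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Put $J_t=S(t)J$.

\begin{lemma}\label{linear}
For $1\le p\le\infty$, $n\ge0$ and $t\ge0$,
\begin{equation}\label{lin1}
\|\partial_x^nJ_t\|_p\le C_n\jb t^{-\sigma_p-n/2},\qquad\|S(t)f-J_t*f\|_p\le Ce^{-ct}\|f\|_p.
\end{equation}
In particular,
\begin{equation}\label{lin2}
\|D_zS(t)f\|_p\le C\min\{1,\jb z\jb t^{-1/2}\}\|f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
On $[-1,1]$ we have $1-\hat K\ge c\xi^2$ and $|\hat K'|\le2A|\xi|$. So $g=\xi^n\hat Je^{t(\hat K-1)}$ satisfies
\[
\|g\|_1\lesssim\jb t^{-\frac n2-\frac12},\qquad\|g\|_2\lesssim\jb t^{-\frac n2-\frac14},\qquad\|g'\|_2\lesssim\jb t^{-\frac n2+\frac14}.
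\]
This gives the first estimate for $p=\infty$ and, by the inequality $\|f\|_1^2\lesssim\|\hat f\|_2\|\hat f'\|_2$, for $p=1$. The other cases follow by interpolation.

Take an even function $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ near zero. Let $K_1\in L^1(\rr)$ have Fourier transform $(1-\chi)\hat K$. The spectral radius formula in the algebra $L^1(\rr)$ gives $\lim_n\|K_1^{*n}\|_1^{1/n}=\|\hat K_1\|_\infty<1$. The second estimate follows from
\[
S(t)f-J_t*f=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}K_1^{*n}*(f-J*f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
In this proof all constants depend only on $K$ and $G$.

\medskip
\textbf{Step I. Estimates before the formation of shocks.}
Let $[f]=\sup_z\jb z^{-1/2}\|D_zf\|_\infty$. We claim that there are $\eta>0$ and $C_0>1$ such that, if $(1+|B|\sqrt T)\|\varphi\|_\infty\le\eta$, then $T_{max}>T$ and
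\begin{equation}\label{holder}
\|u(t)\|_\infty+\jb t^{1/4}[u(t)]\le C_0\|\varphi\|_\infty,\qquad0\le t\le T.
\end{equation}

For $R\ge1$ the average $f_R(x)=R^{-1}\int_0^Rf(x+s)ds$ satisfies $\|f-f_R\|_\infty\lesssim R^{1/2}[f]$ and $\|f_R'\|_\infty\lesssim R^{-1/2}[f]$. Taking $R=\jb\tau^{1/2}$ and using \eqref{lin1} we get $\|J_\tau''*f\|_\infty\lesssim\jb\tau^{-3/4}[f]$. Moreover $\Gamma=B\delta_0+\Gamma_1'$, where $\Gamma_1(x)=-\sgn(x)\int_{|x|}^\infty\Gamma$ is integrable. Hence, by \eqref{cons},
\[
J_\tau*Q(u)=-\tfrac12J_\tau''*\Gamma_1*u^2-\tfrac B2J_\tau'*u^2-J_\tau'*F_0[u].
\]
We have $\|F_0[u]\|_\infty\lesssim[u]^2$ and, since $\int G=0$, $\|Q(u)\|_\infty\lesssim\|u\|_\infty[u]$. Therefore
\begin{equation}\label{SQ}
\|S(\tau)Q(u)\|_\infty\lesssim\jb\tau^{-3/4}\|u\|_\infty[u]+\jb\tau^{-1/2}\big([u]^2+|B|\|u\|_\infty^2\big).
\end{equation}

Let $X(t)$ be the supremum over $[0,t]$ of the left hand side of \eqref{holder}, and put
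\[
\kappa(s)=(t-s)^{-3/4}s^{-1/4}+(t-s)^{-1/2}s^{-1/2},\qquad 0<s<t\le T.
\]
By \eqref{SQ}, $\|S(t-s)Q(u(s))\|_\infty\lesssim(1+|B|\sqrt T)X(t)^2\kappa(s)$. Writing $S(\tau)=S(\tau/2)^2$ and using \eqref{lin2}, we obtain the same bound for $D_zS(t-s)Q(u(s))$ with the additional factor $\min\{1,\jb z(t-s)^{-1/2}\}$. Now $\int_0^t\kappa\le C$, and splitting the integral at $s=t/2$ gives
\begin{align*}
\int_0^t\min\Big\{1,\frac{\jb z}{\sqrt{t-s}}\Big\}\kappa(s)ds&\lesssim\jb z^{1/2}t^{-1/4}+t^{-1/4}\int_0^\infty\min\Big\{1,\frac{\jb z}{\sqrt\tau}\Big\}\frac{d\tau}{\tau^{3/4}}\\
&\lesssim\jb z^{1/2}t^{-1/4}.
\end{align*}
For $t\le1$ we simply use $[u]\le2\|u\|_\infty$. Duhamel's formula and \eqref{lin2} thus yield
\[
X(t)\le C\|\varphi\|_\infty+C(1+|B|\sqrt T)X(t)^2.
\]
Since $X$ is continuous and $X(0)\le3\|\varphi\|_\infty$, the claim follows for small $\eta$.

If $B=0$ this proves the first bound in \eqref{bounds}. If $B\ne0$ we replace $(u,G)$ by $(Bu,G/B)$, and so \emph{in Steps II--IV we assume $B=1$}.

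\medskip
\textbf{Step II. A weighted energy inequality.}
Suppose that $\|u(t)\|_\infty\le M\le1$ on some time interval starting at zero. Set
\[
r_0=F[u]-\tfrac12u^2-k'*u,\qquad r_1=F_1[u]-\tfrac13u^3-\tfrac12k'*u^2.
\]
We have $\int_0^\infty zG=\frac12$, $q(a,a)=a^2$ and $q_1(a,a)=\frac23a^3$, and $k'$ is odd. Consequently
\[
|r_0|+M^{-1}|r_1|\le C\int_\rr\nu(s)|D_su|\,ds,\qquad\nu(s)=\int_{|s|}^\infty(K+|G|),
\]
and $\int\nu(s)\jb sds<\infty$ by \eqref{H}. Given a real $\zeta\in H^1(\rr)$, let
\[
I_1=\Big(\int_\rr K(s)\|\zeta D_su\|_2^2ds\Big)^{1/2},\qquad I_2=M\|\zeta'\|_2.
\]
Since $D_s(\zeta u)-\zeta D_su=u(\cdot+s)D_s\zeta$ has $L^2(\rr)$-norm at most $|s|I_2$, we have $\cE(\zeta u)\lesssim(I_1+I_2)^2$. Then \eqref{coercive} gives $\|\zeta D_su\|_2\lesssim\jb s(I_1+I_2)$, and hence
\[
\|\zeta r_0\|_2+M^{-1}\|\zeta r_1\|_2\lesssim I_1+I_2.
\]
We multiply \eqref{balance} by $\zeta^2$ and integrate. If $M\le M_0$, with $M_0$ small enough, we find
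\begin{align*}
\int_\rr\zeta^2uu_t-\frac13\int_\rr(\zeta^2)_xu^3&\le2\int_\rr\zeta\zeta'r_1-\frac12I_1^2+CM(I_1+I_2)^2\\
&\le-\frac14I_1^2+CI_2^2\le-c_1\|\zeta r_0\|_2^2+C_1I_2^2.
\end{align*}
We now rescale:
\begin{equation}\label{scaling}
v(t,x)=\frac1Mu\Big(\frac t{M^2},\frac xM\Big),\quad r(t,x)=\frac1{M^2}r_0\Big(\frac t{M^2},\frac xM\Big),\quad V(t,x)=\int_{-\infty}^xv(t,y)dy.
\end{equation}
By \eqref{cons} and the last inequality,
\begin{equation}\label{HJ}
|v|\le1,\qquad V_t+\tfrac12v^2+r=0,
\end{equation}
\begin{equation}\label{weighted}
\int_\rr\zeta^2vv_t-\frac13\int_\rr(\zeta^2)_xv^3+c_1\int_\rr\zeta^2r^2\le C_1\int_\rr\zeta_x^2,\qquad\forall\,\zeta\in H^1(\rr),
\end{equation}
at each time of the rescaled interval. The constants $c_1,C_1>0$ do not depend on $M$.

\medskip
\textbf{Step III. Control of the averages on long intervals.}
Denote the Hopf--Lax semigroup by
\[
H_Tf(x)=\min_{y\in\rr}\Big(f(y)+\frac{(x-y)^2}{2T}\Big).
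\]
The following lemma is proved after the theorem.

\begin{lemma}\label{hopflax}
There are constants $T_0$ and $C_2$, depending only on $c_1$ and $C_1$, such that if \eqref{HJ} and \eqref{weighted} hold on $[t_0,t_0+T]$ with $T\ge T_0$, then
\[
\|V(t_0+T)-H_TV(t_0)\|_\infty\le C_2T^{2/3}.
\]
\end{lemma}

We use it to show that, if \eqref{HJ} and \eqref{weighted} hold on $[0,t]$ and $T_0\le L\le t$, then
\begin{equation}\label{averages}
|V(t,x)-V(t,y)|\le\big(\|v(0)\|_\infty+CL^{-1/6}\big)|x-y|+CL^{2/3},\qquad\forall\,x,y\in\rr.
\end{equation}

Say that a Lipschitz function $f$ is of type $(a,E)$ if $|f(x)-f(y)|\le a|x-y|+E$ for all $x,y$. In that case $H_Tf$ is of type $(a+\sqrt{2E/T},0)$. To see this, let $x$ be a point of differentiability of the Lipschitz function $H_Tf$ and let $y$ be a minimizer, so that the derivative is $d=(x-y)/T$. If $|d|>a$, comparison with the point $x-aT\sgn d$ gives
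\[
\tfrac12Td^2\le\tfrac12Ta^2+aT(|d|-a)+E,
\]
that is, $(|d|-a)^2\le2E/T$.

Choose an integer $n\ge0$ and $\ell\in[L,3L]$ with $t=(2^{n+1}-1)\ell$. Divide $[0,t]$ into consecutive intervals of lengths $\ell_j=2^{n-j}\ell$, $j=0,\dots,n$. By Lemma \ref{hopflax} and induction, at the end of the $j$-th interval $V$ is of type $(a_j,2C_2\ell_j^{2/3})$, where
\[
a_0=\|v(0)\|_\infty,\qquad a_j-a_{j-1}=\big(4C_2\ell_{j-1}^{2/3}/\ell_j\big)^{1/2}=C\ell_j^{-1/6}.
\]
Since $\sum_j\ell_j^{-1/6}\le CL^{-1/6}$, estimate \eqref{averages} follows.

\medskip
\textbf{Step IV. The uniform bound in $L^\infty(\rr)$.}
Suppose that no pair $\eps_0,C_*$ gives the first bound in \eqref{bounds} on $[0,T_{max})$. Then there are solutions $u_n$ with $0<\|u_n(0)\|_\infty\le n^{-2}$ whose $L^\infty(\rr)$-norm reaches the value $M_n=n\|u_n(0)\|_\infty\le1/n$ at a first time $t_n$. Define $v_n$ by \eqref{scaling} with $M=M_n$, and let $s_n=M_n^2t_n$. Then
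\[
|v_n|\le1\ \text{ on }[0,s_n],\qquad\|v_n(0)\|_\infty=1/n,\qquad\|v_n(s_n)\|_\infty=1.
\]

Put $\theta=\eta^2/4$. For large $n$, Step I applies to $u_n$ from any initial time in $[0,t_n]$, with $T=\theta M_n^{-2}$. This has two consequences. First, $n\le C_0^{1+s_n/\theta}$, so $s_n\to\infty$. Second, $[u_n(t)]\le CM_n^{3/2}$ for $\theta M_n^{-2}\le t\le t_n$, which means that
\begin{equation}\label{equi}
\|D_zv_n(t)\|_\infty\le C(M_n+|z|)^{1/2},\qquad\theta\le t\le s_n.
\end{equation}
Also $\|F[u]-\frac12u^2\|_\infty\lesssim\|u\|_\infty[u]$. Thus for $\psi\in C_c^\infty(\rr)$ and $\theta\le t\le s_n$, equation \eqref{cons} gives
\begin{equation}\label{weak}
\frac d{dt}\int_\rr v_n\psi=\int_\rr v_n\,(k_n*\psi'')+\frac12\int_\rr v_n^2\psi'+O\big(M_n^{1/2}\|\psi'\|_1\big),
\end{equation}
where $k_n=M_n^{-1}k(\cdot/M_n)$.

By \eqref{weak}, the spatial mollifications of $v_n$ at a fixed scale $\delta$ are Lipschitz in $(t,x)$, uniformly in $n$. By \eqref{equi} they differ from $v_n$ by at most $C(M_n+\delta)^{1/2}$. Translate in $x$ so that $\|v_n(s_n)\|_{L^\infty(-1,1)}\to1$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence,
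\[
\sup_{-R\le t\le0}\|v_n(s_n+t)-v_\infty(t)\|_{L^\infty(-R,R)}\to0,\qquad\forall\,R>0,
\]
with $v_\infty$ continuous on $(-\infty,0]\times\rr$. We have $|v_\infty|\le1$, with equality at some point $(0,x_0)$.

By \eqref{weak}, $v_\infty$ is a bounded distributional solution of $v_t+vv_x=Av_{xx}$, and so it is smooth up to $t=0$. The strong maximum principle shows that $v_\infty\equiv1$ or $v_\infty\equiv-1$. We now apply \eqref{averages} to $v_n$ at time $s_n$ and let $n\to\infty$. This gives
\[
|x-y|\le CL^{-1/6}|x-y|+CL^{2/3},\qquad\forall\,L\ge T_0,\quad x,y\in\rr,
\]
which is false if $CL^{-1/6}<1$ and $|x-y|$ is large. The first bound in \eqref{bounds} is proved, and with it global existence.

If \eqref{dom} holds, \cite[Theorem 1.1]{II} states that for $\|\varphi\|_\infty<1/\cgk$ the solution is global and $\|u(t)\|_\infty\le\|\varphi\|_\infty$. By continuous dependence the same is true when $\|\varphi\|_\infty=1/\cgk$. In this case we may therefore take $\eps_0=1/\cgk$ and $C_*=1$.

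\medskip
\textbf{Step V. The uniform bound in $L^1(\rr)$.}
Let $B$ be arbitrary again. By \eqref{coercive} there is a constant $\Lambda$ such that
\[
\int_\rr|G(z)|\,\|D_zf\|_2^2dz\le\Lambda\cE(f),\qquad\forall f\in L^2(\rr).
\]
We decrease $\eps_0$, if necessary, so that $\Lambda C_*\eps_0\le1$. Under \eqref{dom} we take $\Lambda=\cgk$ and no decrease is needed. Integration of \eqref{balance} gives
\begin{equation}\label{energy}
\frac d{dt}\|u\|_2^2\le-\Big(1-\frac\Lambda6\|u\|_\infty\Big)\cE(u)\le-\frac12\cE(u).
\end{equation}
If $\sgn a\ne\sgn b$ then $|a+b|\le|a-b|$. Hence, for almost every $t$,
\begin{align*}
\frac d{dt}\|u\|_1&\le\int_\rr Q(u)\sgn u\\
&=\frac18\iint_{\rr^2}G(x-y)\big(\sgn u(x)-\sgn u(y)\big)\big(u(x)+u(y)\big)^2dxdy\le\frac\Lambda4\cE(u).
\end{align*}
So $\|u\|_1+\frac\Lambda2\|u\|_2^2$ is nonincreasing. Since $\Lambda\|\varphi\|_2^2\le\|\varphi\|_1$, the second bound in \eqref{bounds} follows.
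\end{proof}

\begin{proof}[Proof of Lemma \ref{hopflax}]
We may assume $t_0=0$. Fix $x_1\in\rr$ and define, for $0\le t\le T$,
\[
\la=T^{-1/3},\qquad\tau=T+\frac1\la-t,\qquad b=\frac{x_1-x}\tau,\qquad Z=V+\frac{(x-x_1)^2}{2\tau}.
\]
Let $w=Z_x=v-b$. Then $\la\tau\ge1$, $b_x=-1/\tau$, $b_t=b/\tau$ and, by \eqref{HJ},
\[
Z_t=-bw-\tfrac12w^2-r.
\]
We introduce
\[
\Phi(t)=-\frac1\la\log\int_\rr e^{-\la Z}dx,\qquad\rho=e^{-\la(Z-\Phi)},\qquad\E[f]=\int_\rr f\rho\,dx,\qquad Y(t)=\frac12\E[w^2].
\]
The probability density $\rho$ has Gaussian decay, and $v,V$ are $C^1$ in time with values in $L^\infty(\rr)$. This justifies the computations below. From $\rho_x=-\la w\rho$ we get $\la\E[wf]=\E[f_x]$ for every polynomial $f$. In particular
\begin{equation}\label{ibp}
\E[wb]=-\frac1{\la\tau},\qquad\la\E[wb^3]=-\frac3\tau\E[b^2].
\end{equation}
The first identity gives $2Y=\E[wv]+\frac1{\la\tau}\le Y+\frac32$, so $Y\le\frac32$. It also gives
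\begin{equation}\label{Phi}
\Phi'=\E[Z_t]=\frac1{\la\tau}-Y-\E[r].
\end{equation}

We now differentiate $Y$. Since $\rho_t=-\la(Z_t-\Phi')\rho$,
\begin{equation}\label{Yprime}
Y'=\E[ww_t]+\frac\la2\E[bw^3]+\frac\la4\E[w^4]+\frac\la2\E[w^2r]+\frac Y\tau-\la Y^2-\la Y\E[r].
\end{equation}
Here $ww_t=vv_t-bv_t-wb/\tau$. Inequality \eqref{weighted} with $\zeta=\rho^{1/2}$, and the equation $v_t=-(v^2/2+r)_x$, give
\begin{align*}
\E[vv_t]&\le-\frac\la3\E[wv^3]-c_1\E[r^2]+\frac{C_1}2\la^2Y,\\
-\E[bv_t]&=\E\Big[\Big(\la wb+\frac1\tau\Big)\Big(\frac{v^2}2+r\Big)\Big].
\end{align*}
We add these relations, using \eqref{ibp} and the identities
\[
-\frac{v^3}3+\frac{bv^2}2=\frac{b^3}6-\frac{bw^2}2-\frac{w^3}3,\qquad\frac{v^2}2-wb-\frac{b^2}2=\frac{w^2}2.
\]
The result is
\[
\E[ww_t]\le-\frac\la2\E[bw^3]-\frac\la3\E[w^4]+\frac Y\tau+\E\Big[r\Big(\la wb+\frac1\tau\Big)\Big]-c_1\E[r^2]+\frac{C_1}2\la^2Y.
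\]
We insert this in \eqref{Yprime}. The terms $\E[bw^3]$ cancel and, since $wb=wv-w^2$,
\begin{align*}
Y'&+\frac\la{12}\E[w^4]+\la Y^2+c_1\E[r^2]\\
&\le\frac{2Y}\tau+\frac{C_1}2\la^2Y+\E\Big[r\Big(\la wv-\frac\la2w^2-\la Y+\frac1\tau\Big)\Big].
\end{align*}
Because $|v|\le1$ and $4Y^2\le\E[w^4]$, the last term is at most
\[
\frac{c_1}2\E[r^2]+C\big(\la^2Y+\la^2\E[w^4]+\tau^{-2}\big).
\]
If $T_0$ is large then $\la$ is small, and $C\la^2\E[w^4]$ is absorbed on the left. Young's inequality for the terms linear in $Y$ leaves
\[
Y'+\frac\la2Y^2+\frac{c_1}2\E[r^2]\le C\Big(\la^3+\frac1{\la\tau^2}\Big).
\]
The integral of the right hand side over $[0,T]$ is at most $2C$, and $0\le Y\le\frac32$. Thus $\int_0^T(\la Y^2+\E[r^2])dt\lesssim1$. By \eqref{Phi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Phi2}
|\Phi(T)-\Phi(0)|\lesssim\la^{-1}\log(1+\la T)+(T/\la)^{1/2}+T^{1/2}\lesssim T^{2/3}.
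\end{equation}

It remains to compare $\Phi(t)$ with $Z_*(t)=\min_xZ=H_\tau V(t)(x_1)$. Since $V$ is $1$-Lipschitz, a minimizer lies within distance $\tau$ of $x_1$, and $|Z_x|\le3$ within distance one of it. Also $Z(x)-Z_*\ge Z(x)-Z(x_1)\ge|x-x_1|$ for $|x-x_1|\ge4\tau$. Therefore
\[
2e^{-3}\le\int_\rr e^{-\la(Z-Z_*)}dx\le8\tau+\frac2\la\le10\tau,
\]
and $|\Phi-Z_*|\lesssim T^{1/3}\log T$. Finally, for $1$-Lipschitz $f$ the function $\tau\mapsto H_\tau f(x_1)$ is $\frac12$-Lipschitz on $[0,\infty)$, with $H_0f=f$. Hence
\[
|Z_*(T)-V(T,x_1)|+|Z_*(0)-H_TV(0)(x_1)|\le T^{1/3}.
\]
Together with \eqref{Phi2} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
From now on constants may depend on $\varphi$. We use the following elementary fact. If $y\ge0$ is locally bounded, $\alpha\ge0$, and
\begin{equation}\label{absorb}
y(t)\le Ct^{-\alpha}+2^{-\alpha-1}\sup_{t/2\le s\le t}y(s)\qquad\text{for all large }t,
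\end{equation}
then $y(t)\lesssim\jb t^{-\alpha}$. To check it, multiply by $t^\alpha$ and take the supremum over bounded intervals.

\medskip
\textbf{Step I. Decay in $L^2(\rr)$.}
For $0<R\le1$, splitting the frequencies at $|\xi|=R$ gives $\|u\|_2^2\lesssim R\|u\|_1^2+R^{-2}\cE(u)$. By \eqref{bounds} and \eqref{energy}, $y=\|u\|_2^2$ satisfies $y'\le-cR^2y+CR^3$. With $R^2=1/(ct)$ we get $(ty)'\le Ct^{-1/2}$ for large $t$. Hence $\|u(t)\|_2\lesssim\jb t^{-1/4}$.

\medskip
\textbf{Step II. Decay in $L^\infty(\rr)$.}
The solution is bounded and tends to zero in $L^2(\rr)$. Approximating $K$ and $G$ in $L^1(\rr)$ by square integrable functions, we see that $u_t+u=K*u+Q(u)$ tends to zero in $L^\infty(\rr)$. So $\|u(t)\|_\infty\to0$.

For $0<\theta\le\frac12$ we write
\begin{equation}\label{duhamel}
u(t)=S(\theta t)u(t-\theta t)+\int_{t-\theta t}^tS(t-s)Q(u(s))ds.
\end{equation}
By \eqref{lin1} and \eqref{bounds}, the first term is bounded by $C_\theta t^{-1/2}$. Moreover
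\[
\|S(\tau)Q(u)\|_\infty\le\|J_\tau'\|_2\|F[u]\|_2+Ce^{-c\tau}\|u\|_\infty^2\lesssim\big(\tau^{-3/4}\|u\|_2+e^{-c\tau}\|u\|_\infty\big)\|u\|_\infty.
\]
Thus, as $t\to\infty$,
\[
\|u(t)\|_\infty\le C_\theta t^{-1/2}+\big(C\theta^{1/4}+o(1)\big)\sup_{t/2\le s\le t}\|u(s)\|_\infty.
\]
For small $\theta$ this is \eqref{absorb}, and $\|u(t)\|_\infty\lesssim\jb t^{-1/2}$. Interpolation with \eqref{bounds} proves \eqref{decay.n} for $n=0$.

\medskip
\textbf{Step III. Decay of the differences.}
Let $N_{n,p}(t)=\sup_{|z|\le1}\|D_z^nu(t)\|_p$. Dividing $z$ into $\lceil|z|\rceil$ equal steps gives $\|D_z^nu\|_p\le\jb z^nN_{n,p}$, so it suffices to bound $N_{n,p}$. We argue by induction on $n$, for all $p$ at once.

Both $Q(u)$ and $F[u]$ are integrals, against finite measures, of products of two translates of $u$. For $|z|\le1$, the discrete Leibniz rule and the induction hypothesis give, at time $s$,
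\begin{align*}
\|D_z^nQ(u)\|_p+\|D_z^nF[u]\|_p&\lesssim\sum_{j=0}^{n-1}N_{j,\infty}N_{n-j,p}\\
&\lesssim\jb s^{-1/2}\big(N_{n,p}(s)+\jb s^{-\sigma_p-n/2}\big).
\end{align*}
By \eqref{lin1}, $\|S(\tau)D_z^nQ(u)\|_p$ is at most $C\tau^{-1/2}$ times this quantity. We apply $D_z^n$ to \eqref{duhamel} and use \eqref{lin2} for $D_z^nS(\theta t)=(D_zS(\theta t/n))^n$. We obtain
\[
N_{n,p}(t)\le C_\theta t^{-\sigma_p-n/2}+C\theta^{1/2}\sup_{t/2\le s\le t}N_{n,p}(s),\qquad t\ge1.
\]
For small $\theta$ this is again \eqref{absorb}, and the induction is complete.
\end{proof}

\section{Asymptotic behavior of the solutions}\label{expansion}

This section contains the proof of Theorem \ref{asimp}. We work with the regularization $v=J*u$, which belongs to $C^1([0,\infty),W^{n,1}(\rr))$ for every $n$ and has mass $m$.

\medskip
\textbf{Step I. Estimates on the regularized solution.}
For an even function $g\in L^1(\rr)$, symmetrization gives
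\begin{equation}\label{even}
\Big\|g*f-f\int_\rr g\Big\|_p\le\frac12\int_\rr|g(z)|\,\|D_z^2f\|_pdz.
\end{equation}
The function $\hat J(\xi)\big(i\xi/(e^{i\xi}-1)\big)^n$ belongs to $C_c^\infty(\rr)$, so $\partial_x^nv$ is the convolution of $D_1^nu$ with a Schwartz function. From these two facts and Theorem \ref{decay},
\begin{equation}\label{uv}
\|u(t)-v(t)\|_p\lesssim\jb t^{-\sigma_p-1},\qquad\|\partial_x^nv(t)\|_p\lesssim\jb t^{-\sigma_p-n/2}.
\end{equation}
It is therefore enough to prove \eqref{lim} and \eqref{rate} for $v$. By \eqref{cons},
\begin{equation}\label{eq.v}
v_t=Av_{xx}-\frac B2(v^2)_x+R_x,\qquad R=k*v_x-Av_x-J*F[u]+\frac B2v^2.
\end{equation}

\begin{lemma}\label{remainder}
There is a bounded nonincreasing function $\omega$, tending to zero at infinity, such that
\[
\|R(t)\|_p\le C\jb t^{-\sigma_p-1/2}\omega(t),\qquad1\le p\le\infty.
\]
If $K\in L^1(\rr,|x|^3)$, then $\omega(t)\lesssim\jb t^{-1/2}$ and $\int_0^\infty t^{-1/2}\omega(t)dt<\infty$.
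\end{lemma}

\begin{proof}
We use \eqref{cons} to write
\[
R=(k*v_x-Av_x)-\frac12\big(J*\Gamma*u^2-Bu^2\big)-J*F_0[u]-\frac B2(u^2-v^2).
\]
By Theorem \ref{decay} and \eqref{uv},
\[
\|D_z^2v_x\|_p+\|D_z^2(u^2)\|_p+\|(D_zu)^2\|_p\lesssim\jb t^{-\sigma_p-1/2}\min\{1,\jb z^2/\jb t\},
\]
and $\|u^2-v^2\|_p\lesssim\jb t^{-\sigma_p-3/2}$. We apply \eqref{even} with $g=k$ and $g=J*\Gamma$, and use the definition of $F_0$. This gives the estimate with
\[
\omega(t)=\int_\rr\mu(z)\min\{1,\jb z^2/\jb t\}dz,\qquad\mu(z)=k(z)+|J*\Gamma(z)|+|zG(z)|;
\]
the term $u^2-v^2$ is covered because $\omega(t)\ge A/\jb t$. Since $\mu\in L^1(\rr)$, $\omega$ decreases to zero.

If $K$ has a finite third moment, then $\int\mu(z)\jb zdz<\infty$. The last two assertions follow from
\[
\min\Big\{1,\frac{\jb z^2}{\jb t}\Big\}\le\frac{\jb z}{\jb t^{1/2}},\qquad\int_0^\infty\min\Big\{1,\frac{\jb z^2}t\Big\}\frac{dt}{\sqrt t}=4\jb z.\qedhere
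\]
\end{proof}

\textbf{Step II. The Hopf--Cole transformation.}
Set
\[
V=\int_{-\infty}^xv\,dy,\qquad W=\int_0^Ve^{-\beta s}ds,\qquad w=W_x=e^{-\beta V}v.
\]
By \eqref{bounds}, $V$ is bounded uniformly in time. From \eqref{eq.v} and $A\beta=B/2$ we get $W_t-AW_{xx}=e^{-\beta V}R$. Hence
\[
w(t)=h_t*w(0)+\int_0^t\partial_xh_{t-s}*\big(e^{-\beta V}R\big)(s)ds,\qquad\int_\rr w(0)dx=\tilde m.
\]
For the first term we use $\|D_yh_t\|_p\lesssim t^{-\sigma_p}\min\{1,|y|t^{-1/2}\}$. In the integral we use the bound on $\|R(s)\|_1$ for $s<t/2$ and the bound on $\|R(s)\|_p$ for $s>t/2$. We find
\begin{equation}\label{w}
t^{\sigma_p}\|w(t)-\tilde mh_t\|_p\lesssim e(t),\qquad t\ge1,
\end{equation}
where
\[
e(t)=\int_\rr|J*\varphi(y)|\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}dy+\frac1{\sqrt t}\int_0^{t/2}\frac{\omega(s)}{\sqrt s}ds+\omega(t/2).
\]
By dominated convergence and Lemma \ref{remainder}, $e(t)\to0$. If $K\in L^1(\rr,|x|^3)$ and $\varphi\in L^1(\rr,|x|)$, then $e(t)\lesssim t^{-1/2}$.

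\medskip
\textbf{Step III. Return to the original variables.}
We have
\[
v=\frac w{1-\beta\int_{-\infty}^xw}.
\]
The denominator equals $e^{-\beta V}$, while the one in \eqref{profile} lies between $1$ and $e^{-\beta m}$. Both are bounded below by a positive constant. So \eqref{w} gives
\[
\|v(t)-U(t)\|_p\lesssim\|w(t)-\tilde mh_t\|_p+\|h_t\|_p\|w(t)-\tilde mh_t\|_1\lesssim t^{-\sigma_p}e(t).
\]
In view of \eqref{uv}, this proves \eqref{lim} and \eqref{rate}.\qed

\section{Blow-up of large solutions}\label{large}

Here we prove Theorem \ref{blowup}. We write $Q_G$ for $Q$, to show the dependence on the kernel. It suffices to find $K$, $G$ and $\phi$ such that
\begin{equation}\label{goal}
K*\phi=0,\qquad Q_G(\phi)=\phi.
\end{equation}
Then $y(t)\phi$ solves the equation exactly when $y'=y^2-y$, and this gives \eqref{explicit}. The function $\phi$ will consist of two resonant waves with a common band-limited envelope.

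\medskip
\textbf{Step I. Construction of the envelope.}
Let $a$ be bounded and even, positive on $(-1,1)$ and zero outside $[-1,1]$. For $g\in C([-1,1])$ define
\[
Pg=\frac{(ga)*a}{a*a},\qquad h=\frac a{a*a}\qquad\text{on }(-2,2).
\]
If $g$ is defined on a larger interval, $P$ acts on its restriction to $[-1,1]$.

\begin{lemma}\label{envelope}
There exist such a function $a\in C^4(\rr)$ and a real even function $g\in C^4([-2,2])$ for which $Pg\in C^4([-2,2])$ and
\begin{equation}\label{fredholm}
g-2Pg=2h\qquad\text{on }(-2,2).
\end{equation}
\end{lemma}

\begin{proof}
We first regard $P$ as an operator on the real even functions in $C([-1,1])$. Let $P_0$ correspond to $a_0=\mathbf 1_{[-1,1]}$, and let $\Pi g$ be the constant $\int_0^1g$. For $0\le\xi\le1$,
\[
(P_0-\Pi)g(\xi)=\frac1{2-\xi}\int_{\xi-1}^1g-\int_0^1g=\frac\xi{2-\xi}\int_0^{1-\xi}g-\frac{1-\xi}{2-\xi}\int_{1-\xi}^1g.
\]
Hence $\|P_0-\Pi\|\le\max_{[0,1]}\frac{2\xi(1-\xi)}{2-\xi}<\frac12$. Since $P_0\Pi=\Pi=\Pi^2$, we have
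\[
I-2P_0=\big(I-2(P_0-\Pi)\big)(I-2\Pi),\qquad(I-2\Pi)^2=I.
\]
Thus $I-2P_0$ is invertible.

On $[-1,1]$ we have $a_0*a_0\ge1$. So $P\to P_0$ in operator norm when $0\le a\le1$ and $\|a-a_0\|_1\to0$. We can therefore choose $a\in C^4(\rr)$, equal to $(1-|\xi|)_+^5$ near $\xi=\pm1$, such that $I-2P$ is invertible. We solve \eqref{fredholm} on $[-1,1]$ and extend $g$ to $(-2,2)$ by the formula $g=2Pg+2h$.

The functions $Pg$ and $h$, and hence $g$, are of class $C^4$ on $(-2,2)$. For small $d>0$ we have $h(2-d)=0$ and
\[
Pg(2-d)=\frac{\int_0^1g(1-d\theta)\,\theta^5(1-\theta)^5\,d\theta}{\int_0^1\theta^5(1-\theta)^5\,d\theta}.
\]
This shows that $Pg$ and $g$ are $C^4$ up to the endpoints.
\end{proof}

\textbf{Step II. The resonant profile.}
Fix any $N>4$. Let $c_{\pm1}=\sqrt2$, $c_{\pm2}=\mp i$, and $c_j=0$ for all other integers $j$. Set
\[
\alpha(x)=\int_\rr a(\xi)e^{ix\xi}d\xi,\qquad\phi=\alpha\sum_jc_je^{ijNx}=\alpha\,\big(2\sqrt2\cos Nx+2\sin2Nx\big).
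\]
The function $\phi$ is real, smooth, nonzero and $O(\jb x^{-4})$. On $[-2,2]$ define the even functions
\[
g_0=0,\quad g_1=g,\quad g_2=-g,\quad g_3=0,\quad g_4=2Pg,\qquad g_{-n}=-g_n.
\]
The intervals $[nN-2,nN+2]$ are disjoint. So there is a real odd function $\gamma\in C_c^4(\rr)$ with $\gamma(nN+\xi)=g_n(\xi)$ for $|\xi|\le2$ and $|n|\le4$. Define $G_2$ by $\hat G_2=i\gamma$. It is real, odd, smooth and $O(\jb x^{-4})$.

By the definition of $P$,
\[
4Q_{G_2}(\phi)=G_2*\phi^2+2\phi\,(G_2*\phi)=\sum_{|n|\le4}e^{inNx}\int_{-2}^2(a*a)(\xi)\,b_n(\xi)e^{ix\xi}d\xi,
\]
where
\[
b_n=i\sum_{j+l=n}c_jc_l\,(g_n+2Pg_l),\qquad b_{-n}=\overline{b_n}.
\]
Using \eqref{fredholm} we compute
\begin{align*}
b_0&=2i\textstyle\sum_l|c_l|^2Pg_l=0,\\
b_1&=2ic_2c_{-1}(g_1+Pg_{-1}+Pg_2)=2\sqrt2\,(g-2Pg)=4c_1h,\\
b_2&=ic_1^2(g_2+2Pg_1)=-2i\,(g-2Pg)=4c_2h,\\
b_3&=2ic_1c_2(g_3+Pg_1+Pg_2)=0,\\
b_4&=ic_2^2(g_4+2Pg_2)=0.
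\end{align*}
Since $(a*a)h=a$, we conclude that $Q_{G_2}(\phi)=\phi$.

\medskip
\textbf{Step III. Choice of the kernels.}
Let $\kappa$ be the multiple of $(\frac{\sin x}x)^4*(1+x^2)^{-2}$ that has mass one. It is even and comparable with $\jb x^{-4}$, and $\hat\kappa$ has compact support. Take $K=K_0*(\ell\kappa(\ell\,\cdot))$, with $\ell$ so large that $\|K-K_0\|_1<\eps/3$. Then $K$ is smooth and satisfies the conditions in \eqref{H}, $K\ge c\jb x^{-4}$, and $\hat K$ has compact support.

Functions with Fourier transform in $C_c^\infty(\rr\setminus\{0\})$ are dense among the integrable functions of mean zero. Choose a real odd one, $G_1$, with $\|G_1-G_0\|_1<\eps/3$. The change
\[
(K,G,u)\mapsto\big(\la K(\la\,\cdot),\ \la G(\la\,\cdot),\ u(t,\la\,\cdot)\big)
\]
preserves the equation and the $L^1(\rr)$-distances between kernels. We may therefore assume that $\hat G_1=0$ on $[-2,2]$.

Now choose $N>4$ such that $\hat K$ and $\hat G_1$ vanish for $|\xi|\ge N-2$, and take $\phi$ and $G_2$ from Step II. The supports of the Fourier transforms show that
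\[
K*\phi=G_1*\phi=G_1*\phi^2=0.
\]
Let $G=G_1+\delta G_2$, with $0<\delta\|G_2\|_1<\eps/3$. Then $|G|\lesssim\jb x^{-4}\lesssim K$, so \eqref{H} and \eqref{dom} hold. Finally,
\[
Q_G(\phi/\delta)=\delta^{-1}Q_{G_2}(\phi)=\phi/\delta.
\]
Thus $K$, $G$ and $\phi/\delta$ satisfy \eqref{goal}, and Theorem \ref{blowup} is proved.\qed

\end{document}
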